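\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathsf L}
\newcommand{\D}{\mathsf D}
\newcommand{\Dt}{\widetilde{\mathsf D}}
\newcommand{\R}{\mathsf R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\mg}{\mathcal M_{g,1}}
\newcommand{\Bb}{\bar{\mathcal B}_g}

\begin{document}

\title[Brunnian braids and the Lagrangian filtration]{Brunnian braids and the Lagrangian filtration of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mapping class group, pure braids, homology spheres}

\begin{abstract}
Levine computed the graded quotients of the Lagrangian filtration of the mapping class group, in large genus, up to index a power of $2$. We give a short elementary proof of his theorem, using Brunnian braids and their conjugates. One further Dehn twist removes the power of $2$. It follows that every homology $3$-sphere has a Heegaard gluing map at any prescribed depth in the filtration, as Levine conjectured.
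\end{abstract}

\maketitle

\section{Introduction}

The action of the mapping class group of a surface on the nilpotent quotients of its fundamental group gives the Johnson filtration and the Johnson homomorphisms $J_k$ \cite{J2}. Levine \cite{L2} replaced the fundamental group of the surface by that of a handlebody which it bounds. He obtained the \emph{Lagrangian filtration} and homomorphisms $J^L_k$ with values in $\D_k(H')$, the kernel of the bracket $H'\otimes\Lie_{k+1}(H')\to\Lie_{k+2}(H')$. Here $H'$ is the first homology of the handlebody and $\Lie(H')$ is the free Lie ring. The main theorem of \cite{L4} says that, in genus $g>k$, the image of $J_k^L$ contains $2\D_k(H')$, and is all of $\D_k(H')$ for odd $k$.

The proof in \cite{L4}, the only one we know of, is an induction on $k$ resting on four earlier results:
\begin{enumerate}
\item Johnson's computation of the image of $J_1$ \cite{J1};
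\item the fact that the $J_k$ together form a map of Lie algebras \cite{M2};
\item the bracket on labelled trees and its compatibility with the bracket of derivations \cite{GL};
\item the theorem that trees generate $\D_k$ up to $2$-torsion \cite{L3}.
\end{enumerate}

We give a proof which works in a single degree and quotes none of these. Up to $2$-torsion, $\D_k(H')$ is generated by substitutions into multilinear Lie identities. The longitudes of a Brunnian braid are forced to satisfy such an identity, and all the identities arise from these braids. A braid placed in the surface realizes any substitution that uses each generator at most twice, and a change of basis gives the rest. Nothing needs to replace (1)--(3), and we prove what is needed of (4) in a few lines. Apart from the formal properties of $J_k$ and $J_k^L$, the only inputs are handle slides and the Magnus expansion.

Several of the ideas have earlier sources. Pure braids were first used to produce values of $J_k$ by Oda \cite{O}; see also \cite{L1,L2,GH}. Levine observed in \cite{L4} that Oda's braids generally give too small a rank; we use twice as many strands and allow conjugation. The realization of non-repeating Milnor invariants by iterated commutators goes back to Milnor \cite{Mi}; see \cite[\S2.3]{MS} for the braid form. Changing labels by a transvection is a standard device, used for example in \cite{FR}. Lemma \ref{lem.alg} is a form of (4), and its proof follows Levine's plan in \cite{L3} of inverting the bracket. Working with multilinear identities makes his verifications on trees unnecessary.

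After the proof we show that $J_k^L$ is onto for every $k<g$, even when restricted to the group of the complementary handlebody. In the last section we deduce Levine's conjecture on homology spheres. To our knowledge these two statements are new.

\section{The Johnson filtration}

We write $[a,b]=aba^{-1}b^{-1}$ in a group $G$, and $G=G_1\supseteq G_2\supseteq\cdots$ for its lower central series. The free Lie ring $\Lie(V)=\bigoplus\Lie_m(V)$ on a free abelian group $V$ is regarded as lying in the tensor algebra.

We use the following theorem of Magnus and Witt \cite[Chapter 5]{MKS}. Let $E$ be a free group with basis $\{z_e\}$ and abelianization $V$. Expand its elements as non-commutative power series by $z_e\mapsto1+z_e$. Then $w\in E_m$ if and only if its expansion has no terms of degrees $1,\dots,m-1$. In that case the term $\{w\}_m$ of degree $m$ lies in $\Lie_m(V)$. This identifies $E_m/E_{m+1}$ with $\Lie_m(V)$, and commutators with brackets.

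Let $\Sigma$ be a compact oriented surface of genus $g$ with one boundary component, and $\mg$ its mapping class group rel boundary. The group $F=\pi_1(\Sigma)$ is free on standard loops $x_1,y_1,\dots,x_g,y_g$, with boundary $\delta=\prod_j[x_j,y_j]$. We use the same letters for the corresponding simple closed curves and for their classes in $H=H_1(\Sigma)$.

For $k\ge1$, the Johnson subgroup $\F_k\subseteq\mg$ is the kernel of the action on $F/F_{k+1}$. The Johnson homomorphism $J_k:\F_k\to H\otimes\Lie_{k+1}(H)$ is
\[
J_k(h)=\sum_j\Big(y_j\otimes\{h(x_j)x_j^{-1}\}_{k+1}-x_j\otimes\{h(y_j)y_j^{-1}\}_{k+1}\Big).
\]
This tensor is the dual, under the intersection form, of the map $\gamma\mapsto\{h(\gamma)\gamma^{-1}\}_{k+1}$. Hence
\begin{equation}\label{eq.nat}
J_k(fhf^{-1})=f_*J_k(h)\qquad(f\in\mg).
\end{equation}

\section{The Lagrangian filtration}

Cap off $\Sigma$ with a disk. The closed surface bounds a handlebody $T_g$ with meridians $x_j$, and a complementary handlebody $\bar T_g$ with meridians $y_j$. Let $p:F\to F'=\pi_1(T_g)$ be the map killing the $x_j$. We identify $H'=H_1(T_g)$ with the subgroup of $H$ spanned by the $y_j$, and put
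\[
\D_k(H')=\ker\big\{[\ ,\ ]:H'\otimes\Lie_{k+1}(H')\to\Lie_{k+2}(H')\big\}.
\]

\begin{definition}[\cite{L2,L4}]
A mapping class $h$ belongs to $\F^L_k$ if $h(x_j)\equiv x_j$ mod $F_2$ and $ph(x_j)\in F'_{k+1}$ for all $j$. For such $h$,
\[
J_k^L(h)=\sum_j y_j\otimes\{ph(x_j)\}_{k+1}.
\]
\end{definition}

By \cite{L2}, $\F^L_k$ is a group and $J^L_k$ is a homomorphism into $\D_k(H')$ with kernel $\F^L_{k+1}$. Its overall sign is a convention which does not affect the image. Clearly $\F_k\subseteq\F_k^L$, and on $\F_k$ the map $J_k^L$ is $J_k$ followed by setting all $x_j=0$.

Let $\Bb\subseteq\mg$ be the group of classes that extend over $\bar T_g$. For $s\ne t$, a handle slide of $\bar T_g$ gives an element $f_{st}\in\Bb$ which carries the curve $y_t$ to a band sum of $y_t$ and $y_s$, and preserves the other curves $y_j$. In homology,
\[
f_{st}(y_t)=y_t+y_s,\qquad f_{st}(y_j)=y_j\quad(j\neq t).
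\]

\section{Main results}

\begin{theorem}[Levine \cite{L4}]\label{th.main}
Let $g>k\ge 1$. Then $J_k^L(\F^L_k)\supseteq2\D_k(H')$, so that the index of the image in $\D_k(H')$ is a power of $2$. For odd $k$ the image is $\D_k(H')$.
\end{theorem}

\subsection{Proof of Theorem \ref{th.main}}\label{sec.proof}

Put $n=k+2$. A \emph{multilinear relation} is a sum
\[
\rho=\sum_{i=1}^n z_i\otimes u_i\qquad\text{with}\qquad\sum_{i=1}^n[z_i,u_i]=0,
\]
where $u_i$ is a Lie polynomial in the $n-1$ variables $z_j$, $j\ne i$, linear in each of them. These sums form a group $\R_n$. For example, the Jacobi identity is an element of $\R_3$.

Substituting elements $v_i\in H'$ for the $z_i$ gives $\rho(v_1,\dots,v_n)\in\D_k(H')$, which is linear in each $v_i$. Let $\Dt_k$ be the subgroup generated by all these values. Theorem \ref{th.main} is immediate from the next two lemmas.

\begin{lemma}\label{lem.alg}
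$\Dt_k\supseteq2\D_k(H')$, and $\Dt_k=\D_k(H')$ for odd $k$.
\end{lemma}

\begin{lemma}\label{lem.real}
If $g>k$ then $J_k(\Bb\cap\F_k)\supseteq\Dt_k$.
\end{lemma}

We reduce Lemma \ref{lem.real} to a special case. By a \emph{letter} we mean one of $y_1,\dots,y_g$.

\begin{lemma}\label{lem.braid}
If $v_1,\dots,v_n$ are letters, none occurring more than twice, then $\rho(v_1,\dots,v_n)\in J_k(\Bb\cap\F_k)$ for every $\rho\in\R_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.real}]
By linearity it is enough to realize $\xi=\rho(v_1,\dots,v_n)$ when the $v_i$ are letters. We use downward induction on the number of different letters among them. By Lemma \ref{lem.braid} we may suppose that some $y_s$ occurs at least three times. Then at most $n-2=k<g$ different letters occur, so some $y_t$ is absent. Replace one occurrence of $y_s$ by $y_t$. The resulting element $\xi'$ is in the image by induction, and so is $\xi=(f_{st})_*\xi'-\xi'$, by \eqref{eq.nat}.
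\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.braid}]
Cutting $\Sigma$ along the curves $y_j$ gives a disk $P$ with $2g$ holes, two holes $j^+,j^-$ for each $j$. The loop $x_j$ is cut into two arcs from the base point to these holes, $x_j=\alpha_{j^+}\alpha_{j^-}^{-1}$. The group $E=\pi_1(P)$ is free on the loops $z_e$ which follow $\alpha_e$ and encircle the hole $e$. In $F$ we have
\[
z_{j^+}=x_jy_jx_j^{-1},\qquad z_{j^-}=y_j^{-1},\qquad\delta=\prod_j z_{j^+}z_{j^-}.
\]

A diffeomorphism $\sigma$ of $P$ fixing $\partial P$, that is, a framed pure braid, has \emph{longitudes} $\lambda_e\in E$ defined by $\sigma(\alpha_e)\simeq\lambda_e\alpha_e$. Thus $\sigma(z_e)=\lambda_ez_e\lambda_e^{-1}$. Regluing gives a mapping class $h_\sigma$, which lies in $\Bb$ because it fixes the curves $y_j$, and
\begin{equation}\label{eq.glue}
h_\sigma(x_j)=\lambda_{j^+}x_j\lambda_{j^-}^{-1},\qquad h_\sigma(y_j)=\lambda_{j^-}y_j\lambda_{j^-}^{-1}.
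\end{equation}
So if all $\lambda_e\in E_{n-1}$, then $h_\sigma\in\F_k$, and $J_k(h_\sigma)$ is obtained by putting $z_{j^\pm}=\pm y_j$ in
\[
\rho_\sigma=\sum_e z_e\otimes\{\lambda_e\}_{n-1}.
\]
By hypothesis we can number the holes $1,\dots,2g$ so that this substitution takes $z_i$ to $\pm v_i$ for $i\le n$. It therefore suffices to find braids whose $\rho_\sigma$ generate $\R_n$.

For $i<n$ let $A_i$ be the Dehn twist about a curve surrounding just the holes $i$ and $n$. Let $u$ be an iterated bracket containing each of $z_1,\dots,z_{n-1}$ once, and let $\sigma=u(A_1,\dots,A_{n-1})$ be the corresponding iterated commutator.

\smallskip\noindent(a) \emph{$\rho_\sigma$ is defined and lies in $\R_n$.}
If we fill in a hole $i\le n$, one of the twists becomes boundary-parallel, hence central, and so $\sigma$ becomes trivial. This is the Brunnian property. It gives
\begin{equation}\label{eq.brun}
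\lambda_e\text{ becomes trivial on setting }z_i=1\qquad(i\le n,\ i\ne e).
\end{equation}
Hence every non-constant monomial in the expansion of $\lambda_e$ contains all these $z_i$. For $e>n$ this means that $\lambda_e\in E_n$. For $e\le n$ it means that $\lambda_e\in E_{n-1}$, and that $u_e=\{\lambda_e\}_{n-1}$ is multilinear in the $z_i$ with $i\le n$, $i\neq e$. Finally $\sigma(z_e)=[\lambda_e,z_e]z_e$, so the equation $\sigma(\delta)=\delta$, read modulo $E_{n+1}$, says that $\sum_{e\le n}[z_e,u_e]=0$.

\smallskip\noindent(b) \emph{$u_n=\pm u$.}
Fill in the hole $n$. The $A_i$ become boundary twists and act trivially on the fundamental group $\bar E=E/\langle\!\langle z_n\rangle\!\rangle$. The rule $\lambda_n(\sigma'\sigma'')=\sigma'(\lambda_n(\sigma''))\,\lambda_n(\sigma')$ then shows that $\sigma'\mapsto\lambda_n(\sigma')^{-1}$ is a homomorphism $\langle A_1,\dots,A_{n-1}\rangle\to\bar E$. It takes $A_i$ to an element homologous to $\pm z_i$, so it takes $\sigma$ to an element with term $\pm u$ in degree $n-1$. Since $u_n$ does not involve $z_n$, we get $u_n=\pm u$.

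\smallskip\noindent(c) \emph{An element $\sum z_i\otimes u_i$ of $\R_n$ is determined by $u_n$.}
In the tensor algebra $\sum z_iu_i=\sum u_iz_i$, so $\sum z_iu_i$ is invariant under cyclic rotation of monomials. Each of its monomials can be rotated to begin with $z_n$, and the coefficients of such monomials are those of $u_n$.

\smallskip
The brackets $u$ span the multilinear Lie polynomials in $z_1,\dots,z_{n-1}$. By (a)--(c), the $\rho_\sigma$ generate $\R_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.alg}]
A \emph{word} will be a formal iterated bracket of letters. The group $\Lie_n(H')$ is generated by the words of length $n$, with relators
\[
[a,b]+[b,a],\qquad[[a,b],c]+[[b,c],a]+[[c,a],b],\qquad[a,a],
\]
where $a,b,c$ are words and each relator may be inserted in a longer word. The first two kinds imply $[[a,a],c]=0$. So the third kind is needed only when $[a,a]$ is the whole word.

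Given a word $w$ of length $n$, number its letters $v_1,\dots,v_n$ in any order and replace the $i$th by $z_i$. By the Jacobi identity, the resulting multilinear bracket can be written as $\sum[z_i,u_i]$ with multilinear $u_i$. Set
\begin{equation}\label{eq.theta}
\theta(w)=\sum_i v_i\otimes u_i(v_1,\dots,v_n)\ \in\ \big(H'\otimes\Lie_{n-1}(H')\big)/\Dt_k,
\end{equation}
and extend additively. This is well defined: two choices of the $u_i$ differ by an element of $\R_n$, and renumbering only renames the variables. Also $\theta$ kills every relator of the first two kinds. Indeed, if we number the letters of its terms consistently, we get multilinear brackets with sum zero, so their sums $\sum z_i\otimes u_i$ add up to an element of $\R_n$.

Now let $\xi=\sum y_j\otimes w_j\in\D_k(H')$, and write each $w_j$ as a combination of words. Then $\xi\equiv\theta(\sum[y_j,w_j])$ modulo $\Dt_k$, and $\sum[y_j,w_j]$ is a combination of relators. Therefore
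\begin{equation}\label{eq.sq}
\D_k(H')/\Dt_k\text{ is generated by the }\theta([a,a]),\text{ where $a$ has length }n/2.
\end{equation}
For odd $k$ there are no such words. For even $k$ we have $2\theta([a,a])=0$, since $2[a,a]$ is a relator of the first kind.
\end{proof}

This proves Theorem \ref{th.main}.

\begin{remark}
Lemmas \ref{lem.alg} and \ref{lem.real} also give the stronger forms of the theorem proved in \cite[\S4]{L4}, for $J_k$ itself and for the subgroup $\Bb$. Levine remarks that his elements lie in the $k$th lower central term of the Torelli group. That is not part of the theorem, and we do not claim it for ours.
\end{remark}

\subsection{Removing the factor $2$}

The next theorem answers a question and proves a conjecture from \cite[\S4]{L4}. The case $k=2$, in large genus, is deduced there from \cite{M1,P}.

\begin{theorem}\label{th.onto}
If $g>k\geq 1$ then $J_k^L(\Bb\cap\F_k^L)=\D_k(H')$.
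\end{theorem}

We realize the generators \eqref{eq.sq} by twisting along the image of a meridian. That a Dehn twist yields a square is familiar from the formulas of Morita \cite{M1} and Kawazumi--Kuno \cite{KK}, but we compute it directly.

\begin{proof}
By Lemma \ref{lem.real} and \eqref{eq.sq}, we may take $k=2d-2$ with $d\ge2$, and we need only realize $\theta([a,a])$ up to sign, for a word $a=u(v_1,\dots,v_d)$ with $u$ a multilinear bracket. Since $d\le k<g$, some letter $y_r$ does not occur in $a$. Write
\begin{equation}\label{eq.id}
[u,z_{d+1}]=\sum_{i\le d}[z_i,u_i],\qquad\text{so that}\qquad\rho=\sum_{i\le d}z_i\otimes u_i+z_{d+1}\otimes u\in\R_{d+1}.
\end{equation}
Lemma \ref{lem.real}, in degree $d-1$, provides $f\in\F_{d-1}$ with
\[
J_{d-1}(f)=\rho(v_1,\dots,v_d,y_r)=\sum_j y_j\otimes\ell_j .
\]
Here $\ell_r=a$, and each other $\ell_j$ is linear in $y_r$. Let $\tau$ be the Dehn twist about $x_r$ which sends $y_r$ to $y_rx_r$ and fixes the other generators of $F$. Put
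\[
h=\tau^{-1}f\tau f^{-1}.
\]

We first check that $h\in\Bb$. Let $K\subset F$ be the normal closure of the $y_j$ with $j\ne r$, and let $\K$ be the group of mapping classes satisfying $h'(\gamma)\equiv\gamma$ mod $K$ for all $\gamma\in F$. It is normalized by $\tau$ and by the $f_{st}$ with $s,t\ne r$, since these preserve $K$. In the construction of $f$ the letter $y_r$ occurs exactly once at every stage, so only these $f_{st}$ are used. Moreover, each braid used has $d\ge2$ of its chosen holes on curves other than $y_r$. By \eqref{eq.brun} all its longitudes lie in $K$, so it lies in $\K$ by \eqref{eq.glue}. Hence $f\in\K$ and $h\in\K$. In particular $h$ preserves the kernel of $F\to\pi_1(\bar T_g)$, and by \cite{G} any such class extends over $\bar T_g$.

Next we compute $ph(x_j)$. Write $f^{-1}(x_j)=x_jw_j$, so that $w_j\in F_d$ and $\{w_j\}_d=-\ell_j$. The maps $\phi=pf$ and $\psi=pf\tau$ agree on all generators except $y_r$, and $\phi(x_jw_j)=1$. Since $p\tau^{-1}=p$,
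\[
ph(x_j)=\psi(x_jw_j)=\phi(w_j)^{-1}\psi(w_j).
\]
The expansion of $\phi(y_j)$ begins with $1+y_j$. That of $\psi(y_r)=\phi(y_r)\phi(x_r)$ differs from that of $\phi(y_r)$ by $a$ plus terms of degree $>d$. So the images under $\phi$ and $\psi$ of a monomial of degree $m$ agree in degrees below $m+d-1$. Applying this to the expansion of $w_j$ gives $ph(x_j)\in F'_{2d-1}$. Its term of degree $2d-1$ is $-\ell_j|_{y_r=a}$ for $j\ne r$, and is zero for $j=r$.

As $h$ acts trivially on $H$, we conclude that $h\in\F^L_k$ and
\[
J_k^L(h)=-\sum_{i\le d}v_i\otimes u_i(v_1,\dots,v_d,a).
\]
On the other hand, substituting a copy of $u$ in new variables for $z_{d+1}$ in the first equation of \eqref{eq.id} gives an expression from which $\theta([a,a])$ can be computed by \eqref{eq.theta}. The result is $-J_k^L(h)$ modulo $\Dt_k$.
\end{proof}

\section{Homology spheres}

For $h\in\mg$, let $M_h$ be obtained by gluing $\partial T_g$ to $\partial\bar T_g$ by $h$. Then $M_{bh}\cong M_h$ for $b\in\Bb$, and $M_h$ is unchanged when $h$ is extended by the identity to a surface of larger genus. Every oriented homology $3$-sphere is $M_h$ for some $g$ and some $h$ in the Torelli group $\F_1$ \cite{M1}. One can even take $h\in\F_k$ for $k=2,3,4$, by work of Morita \cite{M1}, Pitsch \cite{P} and Faes \cite{F}.

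Levine conjectured that for the Lagrangian filtration every $k$ is possible. He pointed out in \cite[\S5]{L4} that this would follow from Theorem \ref{th.onto}, and we include the deduction.

\begin{theorem}
For every oriented homology $3$-sphere $M$ and every $k\geq1$, there are $g$ and $h\in\F^L_k\subseteq\mg$ with $M\cong M_h$.
\end{theorem}

\begin{proof}
Choose $g\ge k$ and $h\in\F_1\subseteq\F_1^L$ with $M\cong M_h$. Suppose that $h\in\F^L_m$ with $m<k$. By Theorem \ref{th.onto} there is $b\in\Bb\cap\F^L_m$ with $J^L_m(b)=J^L_m(h)$. Then $b^{-1}h\in\F^L_{m+1}$ and $M_{b^{-1}h}\cong M$. Repeat this for $m=1,\dots,k-1$.
\end{proof}

\end{document}
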